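\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,amsbsy}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand*{\tran}{^{\mathsf{T}}}
\newcommand{\bR}{\mathbb{R}}
\providecommand{\set}[1]{\{#1\}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}

\begin{document}
\title[A short construction of the Neumann Green function]
{A short construction of the Neumann Green function for elliptic equations with critical lower order terms in Lipschitz domains}
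\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J08, 35J25; Secondary 35B45}
\keywords{Green function, Neumann problem, Truncations, Scale invariant estimates}

\begin{abstract}
We give a short proof of the theorems of Kim and Sakellaris on the Neumann Green function of $Lu=-\dv(\mathbf A\nabla u+\vec bu)+\vec c\cdot\nabla u+du$ in a bounded Lipschitz domain, where $\vec b,\vec c\in L^n$ and $d\in L^{n/2}$ obey a sign condition and may have large norms.
The hypotheses are the same, and the constants again depend on the lower order coefficients only through their norms and on the domain only through its Lipschitz character.
One energy estimate for truncations yields the $L^2$ theory, the weak type bounds for the Green function, its gradient and its trace, and the pointwise bound.
The proof uses no De Giorgi--Moser theory, no reflection across the boundary, and no interpolation of Sobolev spaces.
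\end{abstract}
\maketitle

%------------------------------------------------------------------------------%
\section{Introduction}
%------------------------------------------------------------------------------%

This article concerns the Green function of the Neumann problem for
\[
Lu=-\dv(\mathbf A\nabla u+\vec bu)+\vec c\cdot\nabla u+du
\]
in a bounded Lipschitz domain $\Omega\subset\bR^n$, $n\ge3$.
The coefficients are real and measurable, and for some $\lambda,\Lambda>0$ and all $\xi\in\bR^n$,
\begin{equation}\label{coeff}
\mathbf A\xi\cdot\xi\ge\lambda\abs{\xi}^2,\qquad \norm{\mathbf A}_{L^\infty(\Omega)}\le\Lambda,\qquad \vec b,\vec c\in L^n(\Omega),\qquad d\in L^{n/2}(\Omega).
\end{equation}
Neither smallness nor coercivity is assumed. Their place is taken by the sign condition
\begin{equation}\label{signc}
\int_\Omega\vec c\cdot\nabla\phi+d\phi\ge0\quad\text{for all nonnegative }\phi\in C_c^\infty(\bR^n),
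\end{equation}
which formally says that $d\ge\dv\vec c$ in $\Omega$ and $\vec c\cdot\nu\ge0$ on $\partial\Omega$, where $\nu$ is the outer normal.

Our first goal is a short proof of the main theorem of Kim and Sakellaris \cite[Theorems 5.15 and 5.25]{KS23}.
It states that there is a Green function $G(x,y)$ which represents the solutions of the adjoint Neumann problem and satisfies
\begin{equation}\label{weak}
\norm{G(\cdot,y)}_{L^{\frac n{n-2},\infty}(\Omega)}+\norm{\nabla G(\cdot,y)}_{L^{\frac n{n-1},\infty}(\Omega)}+\norm{G(\cdot,y)}_{L^{\frac{n-1}{n-2},\infty}(\partial\Omega)}\le C
\end{equation}
with a scale invariant constant (see Theorem~\ref{thm1}).
Our second goal is their bound $\abs{G(x,y)}\le C\abs{x-y}^{2-n}$ \cite[Theorems 5.21 and 5.27]{KS23}, which holds when also
\begin{equation}\label{signb}
\int_\Omega\vec b\cdot\nabla\phi+d\phi\ge0\quad\text{for all nonnegative }\phi\in C_c^\infty(\bR^n)
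\end{equation}
(see Theorem~\ref{thm2}).
We cover both cases $\int_\Omega d>0$ and $\int_\Omega d=0$.
The proof also shows that the constant in \eqref{weak} does not depend on $\Lambda$.

In \cite{KS23}, the Green function is obtained by duality from an $L^\infty$ estimate for the adjoint problem.
That estimate needs an $L^2$ theory, built on two splitting lemmas, a study of the kernel of $L$, and the existence results of \cite{DV09}.
It also needs the local boundedness estimates and the maximum principle of \cite{Sak21,Sak21b}, together with a reflection across $\partial\Omega$.
Duality gives the first bound in \eqref{weak}.
The second is then derived from the Caccioppoli inequality of \cite{Mou19} as in \cite{KS19}, and the third by real interpolation of Sobolev spaces.

We estimate the Green function directly.
Let $T_ku$ be the truncation of $u$ at the levels $\pm k$.
If $Lu$ is the sum of a term of size $\alpha$ in $L^1$ and a term of size $\beta$ in the dual of the energy space, and if $u$ has mean zero when $\int_\Omega d=0$, we show that
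\begin{equation}\label{key}
\norm{T_ku}_{L^{\frac{2n}{n-2}}(\Omega)}+\norm{\nabla T_ku}_{L^2(\Omega)}\le C\bigl(\sqrt{\alpha k}+\beta\bigr)\quad\text{for all }k>0.
\end{equation}
For $\alpha=0$ this is the a priori estimate that gives existence and uniqueness.
For $\beta=0$ it gives all three bounds in \eqref{weak} by Chebyshev's inequality.
No local theory is needed for the remaining claims either.
The global estimate, applied to $G(\cdot,y)$ times a power of a cutoff function, bounds the energy away from the pole.
Green's identity on an annulus separating $x$ from $y$ then gives the pointwise bound.
Apart from textbook real and functional analysis, we quote only the classical Sobolev--Poincar\'e and trace inequalities.

Several of the devices are borrowed.
Slicing the range of $u$ so that the drift is small on each slice is due to Bottaro and Marina \cite{BM73}.
It is used for $L^2$ estimates in \cite{Mou19,KS23} and for Dirichlet problems with measure data in \cite{BMMP03}; see also \cite{GM08}.
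The use of the sign condition to leave only the drift $\vec b-\vec c$ follows \cite{KS19,KS23}, and Lemma~\ref{coercive} is a quadratic version of a Poincar\'e inequality in \cite[Section 4]{KS23}.
The passage from truncations to weak type bounds is that of B\'enilan et al.\ \cite{BBGGPV95}, and averaged Green functions go back to Gr\"uter and Widman \cite{GW82}.
For the Neumann problem, the work closest in method is that of Betta, Guib\'e and Mercaldo \cite{BGM15}, who treat $L^1$ data using truncations and the median.
They absorb the drift by its equi-integrability, which its norm does not control.

%------------------------------------------------------------------------------%
\section{Preliminaries}
%------------------------------------------------------------------------------%
\subsection{Definitions}\label{secdef}
We assume \eqref{coeff} and \eqref{signc} throughout.
Let $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$, and write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$.
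The first order Sobolev spaces are denoted by $W_1^p(\Omega)$, and $W=W_1^2(\Omega)$.
For $S\subset\Omega$ we set
\[
\norm{u}_{Y(S)}=\norm{u}_{L^{2^*}(S)}+\norm{\nabla u}_{L^2(S)},
\]
and we give $W$ the norm $\norm{\cdot}_Y=\norm{\cdot}_{Y(\Omega)}$.
Also, $T_ku=\max(-k,\min(u,k))$.

For the Lorentz spaces we refer to \cite[Chapter 1]{Grafakos}.
Recall that $\norm{u}_{L^{p,\infty}}=\sup_{t>0}t\,\abs{\set{\abs u>t}}^{1/p}$.
If $1\le q<p<\infty$ and $p'=\frac p{p-1}$, then
\begin{equation}\label{lorentz}
\norm{u}_{L^q(S)}\le C_{p,q}\abs{S}^{\frac1q-\frac1p}\norm{u}_{L^{p,\infty}},\qquad \int\abs{uf}\le\norm{u}_{L^{p,\infty}}\norm{f}_{L^{p',1}},
\end{equation}
and bounded functions are dense in $L^{p',1}$.

As in \cite{KS23}, a bounded connected open set $\Omega$ has \emph{Lipschitz character} $(M,N)$ if $\partial\Omega$ is covered by $N$ balls $B_{r_0}(q_i)$ of a common radius, with $q_i\in\partial\Omega$, such that in each $B_{10(M+1)r_0}(q_i)$ the set $\Omega$ is, after a rigid motion, the region above the graph of an $M$-Lipschitz function.

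The bilinear form of $L$, which is bounded on $W\times W$, is
\[
\mathcal B(u,\phi)=\int_\Omega\mathbf A\nabla u\cdot\nabla\phi+u\,\vec b\cdot\nabla\phi+\phi\,\vec c\cdot\nabla u+du\phi.
\]
Let $f\in L^{2_*}(\Omega)$, $\vec F\in L^2(\Omega)$ and $g\in L^{2-\frac2n}(\partial\Omega)$.
A function $v\in W$ is a \emph{solution} of the adjoint Neumann problem
\begin{equation}\label{adjoint}
\left\{\begin{array}{cl}
-\dv(\mathbf A\tran\nabla v+\vec cv)+\vec b\cdot\nabla v+dv=f-\dv\vec F&\text{in }\;\Omega,\\
(\mathbf A\tran\nabla v+\vec cv)\cdot\nu=g+\vec F\cdot\nu&\text{on }\;\partial\Omega,
\end{array}\right.
\end{equation}
if for every $\phi\in W$,
\begin{equation}\label{ell}
\mathcal B(\phi,v)=\ell(\phi):=\int_\Omega f\phi+\int_\Omega\vec F\cdot\nabla\phi+\int_{\partial\Omega}g\phi.
\end{equation}
It is a \emph{subsolution} if $\mathcal B(\phi,v)\le\ell(\phi)$ for every nonnegative $\phi\in W$.

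Set
\[
\vec h=\vec b-\vec c,\qquad\mu(\psi)=\int_\Omega\vec c\cdot\nabla\psi+d\psi.
\]
The functional $\mu$ is bounded on $W_1^{n/(n-1)}(\Omega)$, a space which contains the product of any two elements of $W$.
By \eqref{signc} and approximation, $\mu(\psi)\ge0$ for all $\psi\ge0$ in this space.
The product rule gives
\begin{equation}\label{form}
\mathcal B(u,\phi)=\int_\Omega(\mathbf A\nabla u+\vec hu)\cdot\nabla\phi+\mu(u\phi).
\end{equation}
Since $\int_\Omega d=\mu(1)\ge0$, there are two cases.

\smallskip
\noindent\emph{Case I:} $\abs{\Omega}^{\frac2n-1}\int_\Omega d\ge\delta_0$ for some $\delta_0>0$. We set $P\phi=0$.

\noindent\emph{Case II:} $\int_\Omega d=0$. We set $P\phi=\fint_\Omega\phi$.

\smallskip
\noindent In both cases, let $H=\set{\phi\in W:P\phi=0}$.
In Case II we have $\abs{\mu(\psi)}\le\norm{\psi}_\infty\,\mu(1)=0$ for smooth $\psi$.
Hence $\mu=0$, and $\mathcal B(u,1)=0$ by \eqref{form}.
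So in both cases,
\begin{equation}\label{project}
\mathcal B(u,\phi)=\mathcal B(u,\phi-P\phi),\qquad\phi-P\phi\in H,\qquad\norm{\phi-P\phi}_Y\le2\norm{\phi}_Y.
\end{equation}

The letter $C$ denotes constants that depend only on $n$, $\lambda$, $\norm{\vec b-\vec c}_n$ and the Lipschitz character of $\Omega$, and in Case I also on $\norm{\vec c}_n$, $\norm{d}_{n/2}$ and $\delta_0$.
Constants denoted by $C'$ may in addition depend on $\Lambda$.
The norms enter only through upper bounds.

None of these parameters changes if we replace $\Omega$ by $s^{-1}\Omega$ and the coefficients by $\mathbf A(sx)$, $s\vec b(sx)$, $s\vec c(sx)$, $s^2d(sx)$.
Theorems~\ref{thm1} and \ref{thm2} and Proposition~\ref{bounded} are invariant under this dilation, with $G(x,y)$ replaced by $s^{n-2}G(sx,sy)$.
Outside those three statements, we therefore assume that
\[
\abs{\Omega}=1.
\]

\subsection{Sobolev--Poincar\'e and trace inequalities}
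Every hyperplane that meets $\Omega$ also meets $\partial\Omega$, so projecting onto lines shows that $\diam\Omega\le2Nr_0$.
Moreover, $\Omega$ contains a ball of radius comparable to $r_0$.
As $\abs\Omega=1$, both $r_0$ and $\diam\Omega$ are comparable to $1$.
Our domains are thus uniformly bounded and uniformly Lipschitz, and the classical inequalities
\begin{equation}\label{sobolev}
\norm{w-\bar w}_Y\le C\norm{\nabla w}_2,\qquad\norm{w}_{L^{\frac{2(n-1)}{n-2}}(\partial\Omega)}\le C\norm{w}_Y,\qquad\text{where }\bar w=\int_\Omega w,
\end{equation}
hold for $w\in W$ with $C=C(n,M,N)$.
For the first, see \cite[Theorem 4.12]{AF03} and \cite{BC07,Ruiz12}.
The second is the $W_1^1$ trace inequality \cite[\S4.3]{EG15} applied to $\abs{w}^{2(n-1)/(n-2)}$.

Call a measurable set $E\subset\Omega$ \emph{admissible} if $\abs E\ge\frac12$.
In Case I, we also call the empty set admissible.

\begin{lemma}\label{coercive}
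If $E$ is admissible and $w\in W$, then
\[
\norm{w}_Y^2\le C\left(\norm{\nabla w}_2^2+\mu(w^2)+\Bigl(\int_Ew\Bigr)^2\right).
\]
\end{lemma}
\begin{proof}
By \eqref{sobolev}, it suffices to bound $\abs{\bar w}$.
If $\abs E\ge\frac12$, use $\abs E\abs{\bar w}\le\abs{\int_Ew}+\norm{w-\bar w}_1$.
Now consider Case I with $E=\emptyset$.
Since $\mu((w-t)^2)\ge0$ for all $t\in\bR$, we have $\mu(w)^2\le\mu(1)\mu(w^2)$. Therefore
\[
\mu(1)\abs{\bar w}\le\abs{\mu(w)}+\abs{\mu(w-\bar w)}\le\mu(1)^{\frac12}\mu(w^2)^{\frac12}+\bigl(\norm{\vec c}_n+\norm{d}_{n/2}\bigr)\norm{w-\bar w}_Y,
\]
and we divide by $\mu(1)\ge\delta_0$.
\end{proof}

\subsection{The main estimate}
The rest of the article is deduced from the next lemma.

\begin{lemma}\label{main}
Let $u\in W$ and $\alpha,\beta\ge0$. Suppose that $\mathcal B(u,\phi)\le\alpha\norm{\phi}_\infty+\beta\norm{\phi}_Y$ for all bounded nonnegative $\phi\in W$.
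Then, for every admissible set $E$ and every $k>0$,
\[
\norm{T_ku^+}_Y\le C\left(\sqrt{\alpha k}+\beta+\int_ET_ku^+\right).
\]
\end{lemma}
\begin{proof}
Let $D$ be the quantity in parentheses, and write $u_t=T_tu^+$.
For $0\le s<t\le k$, set $w=u_t-u_s$ and $S=\set{s<u<t}$.
Then $0\le w\le u_k\le k$, $\nabla w=\chi_S\nabla u$, and $u=u_t$ on $S$.
Also $uw\ge w^2$, so $\mu(uw)\ge\mu(w^2)$.
By \eqref{form} and H\"older's inequality,
\[
\lambda\norm{\nabla w}_2^2+\mu(w^2)\le\mathcal B(u,w)-\int_Su_t\,\vec h\cdot\nabla w\le\alpha k+\bigl(\beta+\norm{\vec h}_{L^n(S)}\norm{u_t}_Y\bigr)\norm{w}_Y.
\]
Lemma~\ref{coercive} and Young's inequality now give, with a constant $C_1$ of the same kind as $C$,
\[
\norm{u_t-u_s}_Y\le C_1\bigl(D+\norm{\vec h}_{L^n(S)}\norm{u_t}_Y\bigr).
\]
With $\theta=1/(2C_1)$, it follows that
\begin{equation}\label{step}
\norm{u_t}_Y\le2\norm{u_s}_Y+2C_1D\qquad\text{whenever}\qquad\int_{\set{s<u<t}}\abs{\vec h}^n\le\theta^n.
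\end{equation}

Let $t_0=0$. As long as $t_{i-1}<k$, let $t_i$ be the largest $t\in(t_{i-1},k]$ for which the condition in \eqref{step} holds with $s=t_{i-1}$.
It exists by dominated convergence.
If $t_i<k$, then $\int_{\set{t_{i-1}<u\le t_i}}\abs{\vec h}^n\ge\theta^n$ by maximality.
These sets are disjoint, so $t_m=k$ for some $m\le1+(\norm{\vec h}_n/\theta)^n$.
Since $u_0=0$, applying \eqref{step} $m$ times gives $\norm{u_k}_Y\le2^{m+1}C_1D$.
\end{proof}

Apply the lemma to $u$ and $-u$ with $\alpha=0$ and $E=\Omega$, and let $k\to\infty$.
For $u\in W$, this gives
\begin{equation}\label{garding}
\norm{u}_Y\le C(\beta+\norm{u}_1)\qquad\text{if }\;\abs{\mathcal B(u,\phi)}\le\beta\norm{\phi}_Y\text{ for all }\phi\in W.
\end{equation}

%------------------------------------------------------------------------------%
\section{Existence, uniqueness and estimates for solutions}
%------------------------------------------------------------------------------%

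We first prove \eqref{key}.
In Case II, one of $u^+$ and $u^-$ vanishes on half of $\Omega$, and the condition $\int_\Omega u=0$ carries its bound over to the other.

\begin{proposition}\label{trunc}
Let $u\in H$ and $\alpha,\beta\ge0$. Suppose that $\abs{\mathcal B(u,\phi)}\le\alpha\norm{\phi}_\infty+\beta\norm{\phi}_Y$ for all bounded $\phi\in W$. Then
\[
\norm{T_ku}_Y\le C\bigl(\sqrt{\alpha k}+\beta\bigr)\quad\text{for all }k>0.
\]
\end{proposition}
\begin{proof}
In Case I, apply Lemma~\ref{main} to $u$ and $-u$ with $E=\emptyset$.

In Case II, after changing the sign of $u$ if necessary, the set $E=\set{u\le0}$ is admissible.
Lemma~\ref{main} then gives the required bound for $T_ku^+$.
With $\gamma=\alpha+\beta$, it follows that for $k>\gamma$,
\[
\abs{\set{u>k}}\le\bigl(k^{-1}\norm{T_ku^+}_{2^*}\bigr)^{2^*}\le C(\gamma/k)^{\frac n{n-2}}.
\]
Integrating in $k$, we find $\int_\Omega u^-=\int_\Omega u^+\le C\gamma$. Hence
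\[
\int_\Omega T_ku^-\le\min(k,C\alpha+C\beta)\le C\bigl(\sqrt{\alpha k}+\beta\bigr)\quad\text{for all }k>0.
\]
Lemma~\ref{main}, applied to $-u$ with $E=\Omega$, now gives the bound for $T_ku^-$.
\end{proof}

\begin{proposition}\label{exist}
For each $\ell\in H^*$ there are unique $u,v\in H$ such that
\[
\mathcal B(u,\phi)=\ell(\phi)=\mathcal B(\phi,v)\quad\text{for all }\phi\in H,
\]
and $\norm{u}_Y+\norm{v}_Y\le C\norm{\ell}_{H^*}$.
\end{proposition}
\begin{proof}
Define $\mathcal L:H\to H^*$ by $\mathcal Lu=\mathcal B(u,\cdot)$.
By \eqref{project}, Proposition~\ref{trunc} applies with $\alpha=0$ and $\beta=2\norm{\mathcal Lu}_{H^*}$.
Letting $k\to\infty$, we get $\norm{u}_Y\le C\norm{\mathcal Lu}_{H^*}$.

The terms containing $\vec b$, $\vec c$ and $d$ define an operator $H\to H^*$ of norm at most $\norm{\vec b}_n+\norm{\vec c}_n+\norm{d}_{n/2}$.
It is compact for bounded coefficients by Rellich's theorem, and hence in general by approximation.
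So $\mathcal L$ is a compact perturbation of the isomorphism given by the coercive form $\int_\Omega\mathbf A\nabla u\cdot\nabla\phi+u\phi$.
As $\mathcal L$ is injective, it is invertible by the Fredholm alternative, and $\norm{\mathcal L^{-1}}\le C$.
The same is then true of its transpose $v\mapsto\mathcal B(\cdot,v)$.
\end{proof}

%------------------------------------------------------------------------------%
\section{Neumann Green's function}
%------------------------------------------------------------------------------%
\subsection{Preliminary estimates}
The following lemma is the argument of \cite[Section 4]{BBGGPV95}, applied also on the boundary.

\begin{lemma}\label{cheb}
Let $u\in W_1^1(\Omega)$ and $K>0$. If $\norm{T_ku}_Y^2\le Kk$ for all $k>0$, then
\[
\norm{u}_{L^{\frac n{n-2},\infty}(\Omega)}+\norm{\nabla u}_{L^{\frac n{n-1},\infty}(\Omega)}+\norm{u}_{L^{\frac{n-1}{n-2},\infty}(\partial\Omega)}\le CK.
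\]
\end{lemma}
\begin{proof}
Replacing $u$ by $u/K$, we may take $K=1$.
Let $\sigma$ be the surface measure on $\partial\Omega$.
Truncation commutes with the trace, so Chebyshev's inequality for $T_ku$ and \eqref{sobolev} give
\[
\abs{\set{\abs u>k}}\le k^{-\frac n{n-2}},\qquad\sigma(\set{x\in\partial\Omega:\abs{u(x)}>k})\le Ck^{-\frac{n-1}{n-2}}.
\]
For $t>0$, the choice $k=t^{\frac{n-2}{n-1}}$ gives
\[
\abs{\set{\abs{\nabla u}>t}}\le\abs{\set{\abs u>k}}+\abs{\set{\abs{\nabla T_ku}>t}}\le k^{-\frac n{n-2}}+kt^{-2}=2t^{-\frac n{n-1}}.\qedhere
\]
\end{proof}

We also need to move a cutoff function from one argument of $\mathcal B$ to the other.
Let $u,\phi\in W$, and let $\rho$ be a Lipschitz function with $\nabla\rho=0$ a.e.\ in $\Omega\setminus S$, where $S\subset\Omega$.
When we use \eqref{form}, the terms with $\mu$ cancel:
\[
\mathcal B(\rho u,\phi)-\mathcal B(u,\rho\phi)=\int_Su\,\mathbf A\nabla\rho\cdot\nabla\phi-\phi\,(\mathbf A\nabla u+\vec hu)\cdot\nabla\rho.
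\]
So, by H\"older's inequality,
\begin{equation}\label{comm}
\begin{gathered}
\abs{\mathcal B(\rho u,\phi)-\mathcal B(u,\rho\phi)}\le C'R\,\norm{\phi}_{Y(S)},\\
\text{where}\quad R=\norm{u\nabla\rho}_2+\bigl\lVert\abs{\nabla u}\,\abs{\nabla\rho}\bigr\rVert_{2_*}.
\end{gathered}
\end{equation}

\subsection{The construction}
Let $y\in\Omega$ and $0<\varepsilon<\dist(y,\partial\Omega)$.
By Proposition~\ref{exist} and \eqref{project}, there is a unique $G_\varepsilon=G_\varepsilon(\cdot,y)\in H$ such that
\begin{equation}\label{averaged}
\mathcal B(G_\varepsilon,\phi)=\fint_{B_\varepsilon(y)}\phi-P\phi\quad\text{for all }\phi\in W.
\end{equation}
Proposition~\ref{trunc}, with $\alpha=2$ and $\beta=0$, gives
\begin{equation}\label{Gtrunc}
\norm{T_kG_\varepsilon}_Y^2\le Ck\quad\text{for all }k>0.
\end{equation}
By Lemma~\ref{cheb}, the functions $G_\varepsilon$ satisfy \eqref{weak} uniformly in $\varepsilon$ and $y$.
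In particular, $\norm{G_\varepsilon}_1\le C$.
Next we bound their energy away from the pole.

\begin{lemma}\label{away}
If $r\ge2\varepsilon$, then $\norm{G_\varepsilon}_{Y(\Omega\setminus B_r(y))}\le C'r^{1-\frac n2}$.
\end{lemma}
\begin{proof}
We may assume that $r\le\diam\Omega\le C$.
Write $u=G_\varepsilon$ and $S=\Omega\cap B_r(y)$.
Take a Lipschitz function $0\le\eta\le1$ with $\eta=0$ in $B_{r/2}(y)$, $\eta=1$ outside $B_r(y)$ and $\abs{\nabla\eta}\le2/r$.
Set
\[
\rho=\eta^{n/2},\qquad X=\norm{\rho u}_{2^*}+\norm{\rho\nabla u}_2<\infty,
\]
and let $R$ be as in \eqref{comm}.
By \eqref{averaged}, $\abs{\mathcal B(u,\rho\phi)}=\abs{P(\rho\phi)}\le\norm{\phi}_Y$ for $\phi\in W$.
Hence $\abs{\mathcal B(\rho u,\phi)}\le C'(1+R)\norm{\phi}_Y$ by \eqref{comm}, and \eqref{garding} applied to $\rho u$ gives
\[
X\le\norm{\rho u}_Y+R\le C'(1+R).
\]
On the other hand, $\abs{\nabla\rho}\le\frac nr\rho^{1-\frac2n}\chi_S$ a.e.\ in $\Omega$. Since
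\[
\frac12=\Bigl(1-\frac2n\Bigr)\frac1{2^*}+\frac2n\cdot\frac{n-1}n,\qquad\frac1{2_*}=\Bigl(1-\frac2n\Bigr)\frac12+\frac2n,
\]
H\"older's inequality shows that
\[
R\le\frac nr\,X^{1-\frac2n}\Bigl(\norm{u}_{L^{n/(n-1)}(S)}^{2/n}+\norm{\nabla u}_{L^1(S)}^{2/n}\Bigr).
\]
Both norms on the right are at most $Cr$, by \eqref{lorentz} and the weak type bounds for $u$.
Therefore, by Young's inequality,
\[
X\le C'+C'(X/r)^{1-\frac2n}\le C'+\tfrac12X+C'r^{1-\frac n2}.
\]
As $r\le C$, we conclude that $X\le C'r^{1-\frac n2}$. Since $\rho=1$ outside $B_r(y)$, the lemma follows.
\end{proof}

Fix $1<p<\frac n{n-1}$.
By \eqref{lorentz}, the family $G_\varepsilon$ is bounded in $W_1^p(\Omega)$.
So there is a sequence $\varepsilon_j\to0$, depending on $y$, along which $G_\varepsilon$ converges weakly in $W_1^p(\Omega)$ and almost everywhere.
We define $G(\cdot,y)$ to be the limit.

\begin{theorem}\label{thm1}
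Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded Lipschitz domain, and assume \eqref{coeff} and \eqref{signc}.
There is a measurable function $G$ on $\Omega\times\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] For every $y\in\Omega$, the function $G(\cdot,y)$ belongs to $W_1^1(\Omega)$, and
\begin{gather*}
\norm{G(\cdot,y)}_{L^{\frac n{n-2},\infty}(\Omega)}+\norm{\nabla G(\cdot,y)}_{L^{\frac n{n-1},\infty}(\Omega)}+\norm{G(\cdot,y)}_{L^{\frac{n-1}{n-2},\infty}(\partial\Omega)}\le C,\\
\norm{\nabla G(\cdot,y)}_{L^2(\Omega\setminus B_r(y))}\le C'r^{1-\frac n2}\quad\text{for all }r>0.
\end{gather*}
\item[(b)] Let $v\in W_1^2(\Omega)$ solve \eqref{adjoint} with $f\in L^{n/2,1}(\Omega)$, $\vec F\in L^{n,1}(\Omega)$ and $g\in L^{n-1,1}(\partial\Omega)$.
If $\int_\Omega d=0$, fix the free additive constant in $v$ by $\int_\Omega v=0$.
Then, for almost every $y\in\Omega$,
\[
v(y)=\int_\Omega G(x,y)f(x)\,dx+\int_\Omega\nabla_xG(x,y)\cdot\vec F(x)\,dx+\int_{\partial\Omega}G(x,y)g(x)\,d\sigma(x).
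\]
\end{enumerate}
If $\int_\Omega d=0$, then $C$ depends only on $n$, $\lambda$, $\norm{\vec b-\vec c}_n$ and the Lipschitz character of $\Omega$.
If $\abs\Omega^{\frac2n-1}\int_\Omega d\ge\delta_0>0$, it also depends on $\norm{\vec c}_n$, $\norm{d}_{n/2}$ and $\delta_0$.
The constant $C'$ depends in addition on $\Lambda$.
\end{theorem}
\begin{proof}
The estimates in \eqref{Gtrunc} and Lemma~\ref{away} pass to $G(\cdot,y)$ by weak lower semicontinuity of norms.
Together with Lemma~\ref{cheb}, this proves (a).

In (b) we have $Pv=0$, so \eqref{averaged} and \eqref{ell} give
\[
\fint_{B_{\varepsilon_j}(y)}v=\mathcal B(G_{\varepsilon_j},v)=\ell(G_{\varepsilon_j}).
\]
The left side tends to $v(y)$ at every Lebesgue point of $v$.
If $f$, $\vec F$ and $g$ are bounded, then $\ell$ is continuous on $W_1^p(\Omega)$, and so $\ell(G_{\varepsilon_j})\to\ell(G(\cdot,y))$.
This convergence extends to the data in (b) by density, \eqref{lorentz} and the uniform weak type bounds.
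This proves (b).

It remains to check measurability.
For $f\in L^\infty(\Omega)$, Proposition~\ref{exist} gives $v_f\in H$ with $\mathcal B(\phi,v_f)=\int_\Omega f\phi$ for all $\phi\in H$.
Since $G_\varepsilon\in H$, the argument just given shows that
\begin{equation}\label{vf}
v_f(y)=\int_\Omega G(x,y)f(x)\,dx\quad\text{for a.e. }y\in\Omega.
\end{equation}
Thus the bounded map $y\mapsto G(\cdot,y)\in L^1(\Omega)$ is weakly measurable.
As $L^1(\Omega)$ is separable, Pettis' theorem \cite[Chapter 1]{HNVW16} places this map in $L^1(\Omega;L^1(\Omega))=L^1(\Omega\times\Omega)$.
So the representatives of the functions $G(\cdot,y)$ can be chosen to make $G$ jointly measurable.
\end{proof}

\subsection{Symmetry and the pointwise bound}
Replacing $(\mathbf A,\vec b,\vec c)$ by $(\mathbf A\tran,\vec c,\vec b)$ transposes $\mathcal B$, turns \eqref{signc} into \eqref{signb}, and leaves $P$ and $H$ unchanged.
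So if \eqref{signb} holds, with or without \eqref{signc}, Theorem~\ref{thm1} provides a Green function $G^*$ which represents the solutions of the Neumann problem for $L$.
This gives \cite[Corollaries 5.16 and 5.26]{KS23}.

\begin{theorem}\label{thm2}
Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded Lipschitz domain, and assume \eqref{coeff}, \eqref{signc} and \eqref{signb}.
Then $G(x,y)=G^*(y,x)$ for almost every $(x,y)\in\Omega\times\Omega$.
Moreover, after each $G(\cdot,y)$ is changed on a null set,
\[
\abs{G(x,y)}\le C'\abs{x-y}^{2-n}\quad\text{for all }x\ne y,
\]
where $C'$ depends on the same quantities as in Theorem~\ref{thm1}.
\end{theorem}
\begin{proof}
Let $f,\psi\in L^\infty(\Omega)$, and let $u_\psi\in H$ satisfy $\mathcal B(u_\psi,\phi)=\int_\Omega\psi\phi$ for all $\phi\in H$.
Then $\int_\Omega\psi v_f=\mathcal B(u_\psi,v_f)=\int_\Omega fu_\psi$.
By \eqref{vf} and its analogue for $G^*$, this means that
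\[
\iint_{\Omega\times\Omega}\bigl(G(x,y)-G^*(y,x)\bigr)f(x)\psi(y)\,dx\,dy=0,
\]
which proves the symmetry.

Now let $x\ne y$ and $r=\frac13\abs{x-y}\le C$.
For small $\varepsilon,\tau\le r/2$, let $u=G_\varepsilon(\cdot,y)$ and $v=G^*_\tau(\cdot,x)$.
Take a Lipschitz function $0\le\rho\le1$ with $\rho=1$ in $B_r(x)$, $\rho=0$ outside $B_{2r}(x)$ and $\abs{\nabla\rho}\le1/r$.
By \eqref{averaged} and its analogue for $G^*_\tau$,
\[
\mathcal B(\rho u,v)=\fint_{B_\tau(x)}u-P(\rho u),\qquad\mathcal B(u,\rho v)=-P(\rho v).
\]
We use \eqref{comm} with $S=\Omega\cap B_{2r}(x)\setminus B_r(x)$.
By H\"older's inequality, $R\le r^{-1}\abs S^{1/n}\norm{u}_{Y(S)}\le C\norm{u}_{Y(S)}$.
The set $S$ is disjoint from both $B_r(y)$ and $B_r(x)$, so Lemma~\ref{away} applies to both $u$ and $v$.
(The constants for $v$ involve $\norm{\vec b}_n$ in place of $\norm{\vec c}_n$, and $\norm{\vec b}_n\le\norm{\vec c}_n+\norm{\vec h}_n$.)
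We obtain
\[
\Abs{\fint_{B_\tau(x)}u}\le\norm{u}_1+\norm{v}_1+C'\norm{u}_{Y(S)}\norm{v}_{Y(S)}\le C+C'r^{2-n}\le C'r^{2-n}.
\]
Let $\varepsilon=\varepsilon_j\to0$ and then $\tau\to0$.
This gives the bound at every Lebesgue point $x\ne y$ of $G(\cdot,y)$.
We set $G=0$ wherever the bound fails.
\end{proof}

%------------------------------------------------------------------------------%
\section{Scale invariant boundedness estimates}
%------------------------------------------------------------------------------%

The $L^\infty$ estimate for solutions, from which the construction in \cite{KS23} starts, now follows from Theorem~\ref{thm1} and \eqref{lorentz}.
We close by deducing the global estimate for subsolutions in \cite[Section 6]{KS23}, stated here for the adjoint operator.
The local estimates of that paper were not needed above, and we do not reprove them.

\begin{proposition}\label{bounded}
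Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded Lipschitz domain, and assume \eqref{coeff} and \eqref{signc}.
Let $v\in W_1^2(\Omega)$ be a subsolution of \eqref{adjoint}, with data as in Theorem~\ref{thm1}(b). Then
\[
\esssup_\Omega v\le2\fint_\Omega v^++C_0\Bigl(\norm{f^+}_{L^{n/2,1}(\Omega)}+\norm{\vec F}_{L^{n,1}(\Omega)}+\norm{g^+}_{L^{n-1,1}(\partial\Omega)}\Bigr),
\]
where $C_0$ depends only on $n$, $\lambda$, $\norm{\vec b}_n$, $\norm{\vec c}_n$, $\norm{d}_{n/2}$ and the Lipschitz character of $\Omega$.
In Case I, the term $2\fint_\Omega v^+$ can be dropped if $C_0$ is allowed to depend on $\delta_0$.
\end{proposition}
\begin{proof}
We begin with the last claim.
In Case I, Lemma~\ref{main} applied to $-G_\varepsilon$, with $\alpha=\beta=0$ and $E=\emptyset$, shows that $G_\varepsilon\ge0$.
Hence $\fint_{B_\varepsilon(y)}v=\mathcal B(G_\varepsilon,v)\le\ell(G_\varepsilon)$.
We bound the right side by \eqref{lorentz} and the weak type bounds for $G_\varepsilon$, and let $\varepsilon\to0$.

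In general, let $m=2\int_\Omega v^+$ and $E=\set{v\le m}$, so that $\abs E\ge\frac12$.
For nonnegative $\phi\in W$,
\[
\mathcal B(\phi,v-m)+\int_E\phi\,(v-m)\le\mathcal B(\phi,v)-m\mu(\phi)\le\ell(\phi).
\]
So $v-m$ is a subsolution of \eqref{adjoint} with $d$ replaced by $d+\chi_E$.
The new operator satisfies \eqref{signc} and falls under Case I with $\delta_0=\frac12$, and the first part of the proof applies to it.
\end{proof}

%------------------------------------------------------------------------------%
\end{document}
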